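# Nonlinear Skorohod equations driven by fractional Brownian motion: global well-posedness and sharp loss of regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the scalar Skorohod equation $dX=b(t,X)\,dt+\sigma(X)\,\delta B$ globally in time, for nonlinear $\sigma$ and fractional Brownian motion $B$ of any Hurst parameter $H\in(0,1)$. The equation is a conservation law on Gaussian space, and it has a unique entropy solution. Without the entropy condition, uniqueness can fail for every $H\ne1/2$, even among adapted solutions. For zero drift and deterministic initial data, the solution is a $C^1$ functional of the noise for all time when $H\le1/2$. When $H>1/2$, regular solutions cease to exist at an explicit time, given by the first zero of a Mittag-Leffler function. Well-posedness extends to the heat equation with nonlinear fractional noise.

## 1. Introduction

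We study

$$X_t=\xi+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(X_s)\,\delta B_s,\qquad 0\le t\le T,\tag{1}$$

where the last integral is the Skorohod (Wick–Itô) integral or, for $H<1/2$, the extended divergence of [2, 12]. This is the mean-zero fractional analogue of Itô's equation. Picard iteration does not close, because each estimate requires one more Malliavin derivative; see [4, 6, 15].

### Previous results

For **linear** $\sigma$, global solutions are known; see León and San Martín [13], Nourdin and Tudor [15], and Jien and Ma [6]. Jing and León [8] treated backward doubly stochastic equations and SPDEs with $H<1/2$. Both [6] and [8] use Buckdahn's Girsanov method [1], and both point out that it restricts them to linear noise coefficients. The sequel [7] allows nonlinear coefficients but uses a pathwise integral, which gives a different equation.

For **nonlinear** $\sigma$, the strongest result I know is Hu's [4]. For $H>1/2$ he interprets (1) as a first-order equation in infinitely many variables and solves it by characteristics, up to a positive random time. To my knowledge, global existence for general nonlinear $\sigma$ was open for every $H\neq1/2$.

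### Definitions

Put $\langle x\rangle=1+|x|$. Throughout, $\sigma\in C^2(\mathbb R)$, $b$ is measurable, and for some $L\ge1$ and $q\in[0,1]$,

$$\begin{gathered}|\sigma(x)|\le L\langle x\rangle^q,\qquad|\sigma'(x)|\le L,\qquad|\sigma''(x)|\le L\langle x\rangle^{-q},\\ |b(t,0)|\le L,\qquad|b(t,x)-b(t,y)|\le L|x-y|.\end{gathered}\tag{2}$$

The case $q=0$ is $\sigma\in C_b^2$, and $q=1$ includes affine $\sigma$. We often omit the time argument of $b$.

Take $B$ to be two-sided. Let $\mathcal F$ be the σ-field it generates, $\mathcal F_t$ the one generated by $B|_{[0,t]}$, and $\mathcal G$ its first chaos. Set

$$k(t)=H\operatorname{sgn}(t)|t|^{2H-1},\qquad h_t(s)=\partial_t\mathbb E[B_tB_s]=k(t)-k(t-s).$$

For $G\in\mathcal G$ write $\hat G(t)=\mathbb E[GB_t]$. A *test variable* is $F=f(G_1,\dots,G_l)$, where $f\in C_b^\infty$ and each $\hat G_i$ is absolutely continuous on $[0,T]$. Put
$$\mathcal D_tF=\sum_i\partial_if(G_1,\dots,G_l)\,\hat G_i'(t).$$

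A *solution* of (1) is a process $X\in C([0,T];L^1(\mathcal F))$ such that, for all $t$ and all test variables $F$,

$$\mathbb E[FX_t]=\mathbb E[F\xi]+\int_0^t\mathbb E\big[F\,b(X_s)+\sigma(X_s)\mathcal D_sF\big]ds.\tag{3}$$

If $\sup_t\mathbb EX_t^2<\infty$, then (3) gives (1) in the established sense. For $H\ge1/2$, the process $\sigma(X)1_{[0,t]}$ lies in the domain of the usual Skorohod integral. For $H<1/2$ it lies in the domain of the extended divergence used in [8], whose operator $\mathcal K^*\mathcal KD$ is our $\mathcal D$.

Let $\phi$ be the flow of $\sigma$, so $\partial_\beta\phi(\beta,x)=\sigma(\phi(\beta,x))$ and $\phi(0,x)=x$. Primes on $\phi$ denote $x$-derivatives. For a deterministic absolutely continuous function $z$, set

$$K_t=\phi(B_t,z_t),\qquad \kappa_t=\phi'(B_t,z_t)\dot z_t+k(t)\,\sigma\sigma'(K_t).\tag{4}$$

By Itô's formula, $dK=\kappa\,dt+\sigma(K)\,\delta B$. These processes will play the role of Kruzhkov's constants. Write $\operatorname{sgn}_+x=1_{x>0}$ and $\operatorname{sgn}_-x=-1_{x<0}$.

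A solution is an *entropy solution* if, for all such $z$, all test variables $F\ge0$, all $s<t$ and both signs,

$$\mathbb E[F(X-K)_\pm]\Big|_s^t\le\int_s^t\mathbb E\Big[\operatorname{sgn}_\pm(X-K)\big\{(\sigma(X)-\sigma(K))\mathcal D_rF+(b(X)-\kappa)F\big\}\Big]dr.\tag{5}$$

For $H>1/2$, a solution is *regular* if, for a.e. $t$, $X_t\in\mathbb D^{1,2}$ with Malliavin derivative given by a measurable function on $[0,T]$, and

$$\int_0^T\Big\|\int_0^T|D_sX_t|\,|t-s|^{2H-2}ds\Big\|_{2}\,dt<\infty.\tag{6}$$

This is an integrability condition on the trace term that relates the Skorohod and pathwise integrals.

### Results

**Theorem A (global well-posedness).** *Let $H\in(0,1)$ and $T<\infty$. For every $\xi\in L^1(\mathcal F_T)$, equation (1) has exactly one entropy solution. Any two entropy solutions with such data satisfy*

$$\mathbb E(X_t-X_t')_+\le e^{Lt}\,\mathbb E(X_0-X_0')_+.\tag{7}$$

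*If $\xi$ is deterministic, $X$ is adapted. If in addition $q=0$, then $\sup_t\mathbb EX_t^2<\infty$.*

*If $H>1/2$ and $q=0$, every regular solution is an entropy solution and satisfies (5) with equality.*

For $H=1/2$, $q=0$ and deterministic $\xi$, adaptedness shows that $X$ is Itô's solution.

Next let $b=0$ and $\xi=x_0\in\mathbb R$ with $\sigma(x_0)\ne0$. Let $I$ be the component of $\{\sigma\ne0\}$ containing $x_0$. Define

$$m=\sup_I(-\sigma\sigma'')_+,\qquad j(t)=E_{2H}\big(-mH\Gamma(2H)\,t^{2H}\big),\qquad E_a(x)=\sum_{i\ge0}\frac{x^i}{\Gamma(ai+1)}.$$

Let $T_*\in(0,\infty]$ be the first zero of $j$.

**Theorem B (sharp lifespan).** *In this setting:*

1. *For $t<T_*$, the entropy solution is $X_t=\phi(B_t+Z_t(B),x_0)$, where $Z_t$ is a bounded Fréchet $C^1$ functional on $C_0[0,t]$ with bounded derivative. If $H\le1/2$, then $T_*=\infty$.*
2. *Let $H>1/2$ and $q=0$. A regular solution on $[0,T]$ exists if $T<T_*$, and none exists if $T>T_*$. Moreover $T_*<\infty$ unless $\sigma$ is constant.*

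**Theorem C (the entropy condition is needed).** *Let $H\ne1/2$, $b=0$ and $\xi=0$. Suppose $\sigma(x)=x$ for $x\ge0$ and $\sigma(-1)=0$. Then (1) has infinitely many adapted solutions that are bounded in every $L^p$, $p<\infty$.*

**Theorem D (heat equation).** *For every $H\in(0,1)$ and every deterministic initial datum in $L^1(\mathbb T^d)$, the equation*
$$dX=(\Delta X+b(t,X))\,dt+\sigma(X)\,\delta B$$
*has a unique entropy solution in the sense of Section 8. It is adapted, and (7) holds after integration over $\mathbb T^d$.*

Theorem D removes the linearity of the noise coefficient in [8], for drifts that do not depend on the gradient. Systems and several driving noises are not treated here.

### Method

The key step is an $L^1$ estimate for a corrected Malliavin derivative (Proposition 2). It closes at first order and involves only the kernel $h_t(s)$, which is integrable for every $H$. It gives both compactness and uniqueness.

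We borrow the doubling of variables of Kruzhkov and Kuznetsov [9, 10], the Doss–Sussmann flow [3], and Wick-type approximation, used for linear $\sigma$ in [5, 11]. Theorem B uses a backward form of Hu's characteristics [4], with transported kinetic test functions as in [14].

Constants $C$ never depend on the approximation index $n$. We write $\varepsilon(\beta)=C|\beta|e^{C|\beta|}$. From $\phi'=\exp\int_0^\beta\sigma'(\phi)$, the bound $|\log(\langle\phi\rangle/\langle x\rangle)|\le L|\beta|$ and (2), we get

$$\begin{gathered}\sigma(\phi)=\phi'\sigma(x),\qquad|\phi-x|\le\varepsilon(\beta)\langle x\rangle,\\ |\phi'-1|+|\sigma'(\phi)-\sigma'(x)|\le\varepsilon(\beta),\qquad|\phi''|\le\varepsilon(\beta)\langle x\rangle^{-q}.\end{gathered}\tag{8}$$

## 2. Finite-dimensional approximation of the noise

**Lemma 1.** *There are vectors $\Xi=\Xi^n\in\mathcal G^N$, $N=N_n$, with $\operatorname{Cov}\Xi<\mathrm{Id}$, such that $e(t)=\mathbb E[B_t\Xi]$ is smooth and the following hold as $n\to\infty$, with $h^n_t(s)=\dot e(t)\cdot e(s)$.*

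*(i) $\sup_{s\in[0,T]}\int_0^T|h_t^n(s)-h_t(s)|\,dt\to0$ and $\int_0^T|e\cdot\dot e-k|\,dt\to0$.*

*(ii) For $G\in\mathcal G$, $|\mathbb E[G\Xi]|\to\|G\|_2$. If $\hat G$ is absolutely continuous on $[0,T]$, then $\dot e\cdot\mathbb E[G\Xi]\to\hat G'$ in $L^1_{\rm loc}(0,T)$.*

*(iii) If $H>1/2$, then $|\dot e(t)\cdot\dot e(s)|\le C|t-s|^{2H-2}$ on $[0,T]^2$.*

*Proof.* The shifts $\tau_aB_t=B_{t+a}-B_a$ form a strongly continuous orthogonal group on $\mathcal G$. Let $p_\epsilon$ be the centered Gaussian density of variance $\epsilon$, and put $M_\epsilon=e^{-\epsilon}\int p_\epsilon(a)\tau_a\,da$. Then $M_\epsilon$ is self-adjoint, $\|M_\epsilon\|<1$, $M_\epsilon^2=M_{2\epsilon}$, and $M_\epsilon\to\mathrm{Id}$ strongly. The curve $t\mapsto M_\epsilon B_t$ is smooth, and

$$\partial_t\mathbb E[M_\epsilon B_t\,M_\epsilon G]=e^{-2\epsilon}(p_{2\epsilon}*\hat G)'(t).$$

For $G=B_s$ this equals $k_\epsilon(t)-k_\epsilon(t-s)$, where $k_\epsilon=e^{-2\epsilon}p_{2\epsilon}*k$. We have $k_\epsilon(0)=0$ and $k_\epsilon\to k$ in $L^1_{\rm loc}(\mathbb R)$. For $H>1/2$, scaling gives $|k_\epsilon'(t)|\le C|t|^{2H-2}$.

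Let $(f_i)$ be an orthonormal basis of $\mathcal G$, and let $\Pi_N$ project onto its first $N$ elements. Take $\epsilon=1/n$ and $\Xi_i=M_\epsilon f_i$. Then $e(t)$ and $\mathbb E[G\Xi]$ are the coordinate vectors of $\Pi_NM_\epsilon B_t$ and $\Pi_NM_\epsilon G$. Choose $N\ge n$ so that $\|(\mathrm{Id}-\Pi_N)\partial_tM_\epsilon B_t\|_2\le1/n$ on $[0,T]$. All assertions follow. ∎

On an enlarged space, let $\Xi'$ be centered Gaussian, independent of $B$, with covariance $\Sigma=\mathrm{Id}-\operatorname{Cov}\Xi$ and density $\theta$. Then $W=\Xi+\Xi'$ has the standard Gaussian law $\gamma$ on $\mathbb R^N$. **Inside expectations, functions of $w\in\mathbb R^N$ are evaluated at $W$**, unless $w$ is explicitly fixed or integrated.

For each $w$, $\theta(w-\Xi)$ is a test variable. For $\mathcal F$-measurable random functions $\Phi$,

$$\mathcal D_t\theta(w-\Xi)=-\dot e(t)\cdot\nabla_w\theta(w-\Xi),\qquad \int\mathbb E[\theta(w-\Xi)\Phi(w)]\,dw=\mathbb E\Phi(W).\tag{9}$$

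For $G\in\mathcal G$ put $G^n=\mathbb E[G\mid W]=\mathbb E[G\Xi]\cdot W$. By (ii), $G^n\to G$ in $L^2$. In particular $B^n_t=e(t)\cdot W$. The remainder
$$\beta_t=B_t-B_t^n$$
is **independent of $W$**, and $\sup_{t\le T}\|\beta_t\|_2\to0$ by (i). For a test variable $F=f(G_1,\dots,G_l)$ we write $F^n=f(G_1^n,\dots,G_l^n)$, viewed as a function of $w$.

The vector $Y=W-\Sigma^{-1}\Xi'$ is uncorrelated with $W$, so $(Y,\beta)$ is independent of $W$. Fix $\nu=\nu_n>0$ with

$$\nu N(1+\|Y\|_2)\le1/n.\tag{10}$$

## 3. The key estimate

Let $\xi=f_0(B_{t_1},\dots,B_{t_l})$, with $f_0\in C_b^\infty$ and $t_i\in[0,T]$. Put

$$\delta_tf=f\,\dot e(t)\cdot w-\dot e(t)\cdot\nabla f,\qquad\mathcal L=\Delta_w-w\cdot\nabla .$$

Then $\mathbb E[g\,\delta_tf]=\mathbb E[f\,\dot e\cdot\nabla g]$. Let $u=u^n$ solve

$$\partial_tu=\delta_t\sigma(u)+b(u)+\nu\mathcal Lu,\qquad u_0=\xi^n.\tag{11}$$

To construct $u$, let $\mathbb H^i$ be the $L^2(\gamma)$ Sobolev spaces. The operator $\delta_t$ is bounded from $L^2$ to $\mathbb H^{-1}$ and from $\mathbb H^1$ to $L^2$. The linear energy estimate and a contraction in $C([0,T];L^2)$, with an exponentially weighted norm, give a solution in $L^2(0,T;\mathbb H^1)$. Then $\delta_t\sigma(u)+b(u)\in L^2(0,T;L^2)$, so maximal $L^2$ regularity gives
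$$u\in L^2(0,T;\mathbb H^2)\cap H^1(0,T;L^2).$$

Define the corrected gradient
$$V=\nabla u-\sigma(u)\,e .$$
Let $\eta''=\langle x\rangle^{-q}$, $\eta(0)=1$ and $\eta'(0)=0$. Then $\langle x\rangle^{2-q}$, $\langle x\rangle\log\langle x\rangle$ and $\langle x\rangle|\eta'(x)|$ are all at most $C\eta(x)$.

**Proposition 2.** *For all large $n$,*

$$\sup_t\mathbb E\eta(u_t)+\int_0^T\mathbb E\big[|\dot e\cdot V|+\nu\langle u\rangle^{-q}|\nabla u|^2\big]dt\le C.\tag{12}$$

*Moreover, there are deterministic measures $\mu^n_t$ of mass at most $C$ on $S_t=[0,t]\cup\{t_1,\dots,t_l\}$ such that, for all $v\in\mathbb R^N$,*

$$\mathbb E|v\cdot V_t|+\mathbb E|v\cdot\nabla u_t|\le\int|v\cdot e(s)|\,\mu_t^n(ds).\tag{13}$$

*Proof.* Write
$$\mathsf m=\mathbb E\eta(u),\quad\mathsf a=\mathbb E|\dot e\cdot V|,\quad\mathsf d=\nu\mathbb E[\eta''(u)|\nabla u|^2],\quad\mathsf g=1+|e\cdot\dot e|.$$
By Lemma 1(i), $\int_0^T\mathsf g\le C$. Testing (11) with $\eta'(u)$ gives

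$$\mathsf m'+\mathsf d=\mathbb E\big[\eta''\sigma\,\dot e\cdot V+\eta''\sigma^2\,e\cdot\dot e+\eta'b\big]\le C(\mathsf a+\mathsf g\,\mathsf m).\tag{14}$$

Consider the linearized operator $\mathcal Mp=\partial_tp-\delta_t(\sigma'(u)p)-\nu\mathcal Lp$. Let $b'$ be a Borel version of $\partial_xb$ bounded by $L$. Differentiation of (11) and the chain rule give

$$\begin{aligned}\mathcal M(v\cdot\nabla u)&=(v\cdot\dot e)\sigma+(b'-\nu)\,v\cdot\nabla u,\\ \mathcal M(\sigma(u))&=\sigma\sigma''\,\dot e\cdot\nabla u+\sigma'b-\nu\sigma''|\nabla u|^2.\end{aligned}$$

For $p=v\cdot V$, the term $(v\cdot\dot e)\sigma$ cancels:

$$\begin{gathered}\mathcal Mp=(b'-\nu)p-(v\cdot e)Q,\\ Q=\sigma\sigma''\,\dot e\cdot V+\sigma^2\sigma''\,e\cdot\dot e+\sigma'b-(b'-\nu)\sigma-\nu\sigma''|\nabla u|^2.\end{gathered}\tag{15}$$

These identities hold against test functions in $\mathbb H^1\cap L^\infty$. By (2), $\Lambda:=\mathbb E|Q|\le C(\mathsf a+\mathsf d+\mathsf g\,\mathsf m)$. With (14) and Gronwall's lemma, this gives

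$$\sup_{[0,t]}\mathsf m+\int_0^t(\mathsf d+\Lambda)\le C\Big(1+\int_0^t\mathsf a\Big).\tag{16}$$

Test (15) with $\chi_\epsilon'(p)$, where $\chi_\epsilon(p)=(p^2+\epsilon^2)^{1/2}$. The viscous term has the favorable sign. The transport term is $\mathbb E[\sigma'(u)\,p\chi_\epsilon''(p)\,\dot e\cdot\nabla p]$. Its time integral vanishes as $\epsilon\to0$, by dominated convergence. Since $e(0)=0$, we have $|p_0|\le C\sum_i|v\cdot e(t_i)|$. Hence

$$\mathbb E|v\cdot V_t|\le C\sum_i|v\cdot e(t_i)|+C\int_0^t|v\cdot e(s)|\Lambda(s)\,ds.\tag{17}$$

Take $v=\dot e(t)$, integrate in $t$, and use (16). The finite quantity $A(t)=\int_0^t\Lambda$ satisfies

$$A(t)\le C+C\int_0^t\Lambda(s)\int_s^t|h_r^n(s)|\,dr\,ds.$$

By Lemma 1(i), the inner integral is uniformly bounded. It is also uniformly small when $t-s\le\tau$, for small fixed $\tau$ and large $n$. Thus
$$A(t)\le C+CA((t-\tau)_+)+\tfrac12A(t).$$
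Iteration gives $A(T)\le C$. Now (17) bounds $\int_0^T\mathsf a$, and (16) gives (12). Finally, (13) follows from (17) and $\mathbb E|\sigma(u_t)|\le C$. ∎

Since $|e|\le T^H$, (13) implies $\mathbb E|v\cdot\nabla u_t|\le C|v|$ and $\mathbb E|V_t|\le CN$.

## 4. Uniqueness and existence

### Uniqueness

**Proposition 3.** *Let $X$ be any entropy solution, and let $u^n$ solve (11). Then*
$$\limsup_n\mathbb E(X_t-u_t^n)_\pm\le e^{Lt}\,\mathbb E(X_0-\xi)_\pm.$$

*Proof.* We treat the plus sign; the other is symmetric. For a.e. $w$, the function $z_t=\phi(-e(t)\cdot w,u(t,w))$ is absolutely continuous. Use it in (5), with $F=\theta(w-\Xi)$. Writing $\beta=B_t-e\cdot w$ and $\rho=\phi'(\beta,u)$, we get from (8) and (11)

$$\begin{gathered}K=\phi(\beta,u),\qquad\nabla_wK=\rho V,\\ \kappa=\rho\big(-\sigma'(u)\,\dot e\cdot\nabla u+b(u)+\nu\mathcal Lu\big)+k\,\sigma\sigma'(K).\end{gathered}$$

Integrate (5) over $w$. By (9) and integration by parts, the flux term becomes $-\mathbb E[1_{X>K}\,\sigma'(K)\rho\,\dot e\cdot V]$. All terms are integrable, because $\beta$ is independent of $W$ and $\Xi'$ is independent of $X$. We obtain

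$$\mathbb E(X_t-K_t)_+\le\mathbb E(X_0-\xi^n)_++\int_0^t\mathbb E\big[1_{X>K}(R-\nu\rho\,\mathcal Lu)\big]ds,$$

where

$$R=b(X)-\rho\,b(u)+\rho\big(\sigma'(u)-\sigma'(K)\big)\dot e\cdot V+\sigma(K)\big(\sigma'(u)\,e\cdot\dot e-\sigma'(K)k\big).$$

On $\{X>K\}$, (8) gives

$$R\le L(X-K)+\varepsilon(\beta)\big(|\dot e\cdot V|+(1+k)\langle u\rangle\big)+Ce^{L|\beta|}\langle u\rangle\,|e\cdot\dot e-k|.$$

Recall that $\sup_t\mathbb E\varepsilon(\beta_t)\to0$. By independence, (12) and Lemma 1(i), the last two terms contribute $o(1)$.

For the viscous term, compute at fixed $B$:

$$\mathcal LK-\rho\,\mathcal Lu=\phi''(\beta,u)|\nabla u|^2+\sigma(K)\,e\cdot w-2\rho\,\sigma'(K)\,e\cdot\nabla u+\sigma\sigma'(K)|e|^2.$$

After multiplication by $\nu$, the first term contributes $o(1)$, by (8), independence and (12). The other three are bounded in $L^1$ and contribute $O(\nu)$. Here we use $\langle u\rangle|e\cdot w|\le\langle u\rangle\log\langle u\rangle+\exp|e\cdot w|$.

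Kato's inequality gives $-1_{X>K}\mathcal LK\le\mathcal L(X-K)_+$ as distributions in $w$. Test it with $\theta(w-\Xi)$. The logarithmic gradient of this density relative to $\gamma$, evaluated at $W$, is $Y$. Therefore, by (10),

$$-\nu\,\mathbb E[1_{X>K}\mathcal LK]\le\nu\,\mathbb E[|Y|\rho]\;\mathbb E|V|\le C/n.$$

Gronwall's lemma finishes the proof, since $\mathbb E|K_t-u_t|\to0$ by (8). ∎

For two entropy solutions $X,X'$ and any cylindrical $\xi$ as above, it follows that
$$\mathbb E(X_t-X_t')_+\le e^{Lt}\big(\mathbb E(X_0-\xi)_++\mathbb E(\xi-X_0')_+\big).$$
Letting $\xi\to X_0'$ in $L^1$ proves (7) and uniqueness.

### Existence

First let $\xi$ be cylindrical. Realize all the vectors $W=W^n$ on one probability space.

**Step 1: compactness.** Let $\mathcal A$ be generated by finitely many values of $B$. Write $W=W_1+W_2$, where $W_1=\mathbb E[W\mid\mathcal A]$, and let $W_2'$ be an independent copy of $W_2$. Differentiation along $W_1+W_2\cos a+W_2'\sin a$, $0\le a\le\pi/2$, gives the Maurey–Pisier inequality [16]:

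$$\mathbb E\big|u_t-\mathbb E[u_t\mid\mathcal A]\big|\le\tfrac\pi2\,\mathbb E|W_2'\cdot\nabla u_t(W)|.$$

Apply (13) conditionally on $W_2'$. Since $e(s)\cdot W_2=B_s^n-\mathbb E[B_s^n\mid\mathcal A]$, we get, uniformly in $t$,

$$\mathbb E\big|u^n_t-\mathbb E[u^n_t\mid\mathcal A]\big|\le C\sup_{s\in S_t}\|B_s-\mathbb E[B_s\mid\mathcal A]\|_2+o(1).\tag{18}$$

Let $G_1,\dots,G_r\in\mathcal G$ be orthonormal and generate $\mathcal A$. As a function of these variables, $\mathbb E[u_t\mid\mathcal A]$ has partial derivatives $\mathbb E[v_i\cdot\nabla u_t\mid\mathcal A]$, where $v_i=\mathbb E[G_iW]$ and $|v_i|\le1$. These conditional expectations are thus bounded in Gaussian $W^{1,1}(\mathbb R^r)$. They are uniformly integrable by (12), so Rellich's theorem makes them relatively compact in $L^1$. Taking finer and finer grids in (18), we see that $\{u_t^n:n\text{ large},\ t\le T\}$ is relatively compact in $L^1$.

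For a test variable $F$, (11) and (13) give

$$\mathbb E[F^nu]\Big|_s^t=\int_s^t\mathbb E\big[F^nb(u)+\sigma(u)\,\dot e\cdot\nabla F^n\big]dr+O(\nu).\tag{19}$$

Suppose $|r_n-s_n|\to0$. Any $L^1$ limit point of $u^n_{r_n}-u^n_{s_n}$ is $\mathcal F_T$-measurable, by (18). By (19) and Lemma 1(i), it is orthogonal to every $C_b^\infty$ function of finitely many values of $B|_{[0,T]}$. It is therefore zero, which proves equicontinuity.

By Arzelà–Ascoli, a subsequence of $u^n$ converges in $C([0,T];L^1)$ to some $X$. By (18), $X_t$ is measurable with respect to $B|_{S_t}$. This gives adaptedness for deterministic $\xi$. For $q=0$, (12) gives $\sup_t\mathbb EX_t^2<\infty$.

**Step 2: passage to the limit.** By Lemma 1(ii), we can pass to the limit in (19) for $0<s<t<T$. Continuity then gives (3).

Given $z$, put $K^n=\phi(e\cdot w,z)$. Then
$$\partial_tK^n=\delta_t\sigma(K^n)+\kappa^n,\qquad\kappa^n=\phi'(e\cdot w,z)\dot z+(e\cdot\dot e)\,\sigma\sigma'(K^n).$$
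The chain rule and Kato's inequality give

$$\begin{aligned}\partial_t(u-K^n)_+\le{}&\delta_t\big[1_{u>K^n}(\sigma(u)-\sigma(K^n))\big]\\&+1_{u>K^n}\big(b(u)-\kappa^n+\nu\mathcal LK^n\big)+\nu\mathcal L(u-K^n)_+.\end{aligned}\tag{20}$$

Test with $F^n\ge0$. The terms containing $\nu$ are $O(\nu)$, by (13) and the explicit form of $K^n$. Also $K^n\to K$ in $C([0,T];L^1)$, and $\kappa^n\to\kappa$ in $L^1(dt\otimes\mathbb P)$.

If $\{X=K\}$ is $dt\otimes\mathbb P$-null, the indicators converge in measure, and (5) follows with the plus sign. This null condition holds with $z+\lambda$ in place of $z$ for all but countably many constants $\lambda$. Letting $\lambda\downarrow0$ gives the inequality for every $z$. The minus sign is symmetric, with $\lambda\uparrow0$.

**Step 3: general data.** Approximate $\xi\in L^1(\mathcal F_T)$ by cylindrical data. By (7), the solutions converge in $C([0,T];L^1)$. The limit satisfies (3), and it satisfies (5) by the same argument with $z+\lambda$.

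## 5. Regular solutions

We prove the last assertion of Theorem A. Let $H>1/2$, $q=0$, and let $X$ be regular. In this section put
$$u=\mathbb E[X_t\mid W],\qquad\bar\sigma=\mathbb E[\sigma(X_t)\mid W],\qquad\bar b=\mathbb E[b(X_t)\mid W].$$
Since $F^n\to F$ for test variables, conditioning on $W$ converges strongly to the identity on $L^1(\mathcal F)$. Hence $u\to X$ in $C([0,T];L^1)$. The commutator $\mathcal C=\bar\sigma-\sigma(u)$ is bounded, so $\sup_t\|\mathcal C_t\|_4\to0$.

Differentiation commutes with Gaussian conditioning:
$$\nabla u_t=\mathbb E\Big[\int_0^TD_sX_t\,\dot e(s)\,ds\,\Big|\,W\Big],$$
and similarly for $\bar\sigma$. Thus (6) and Lemma 1(iii) give

$$\int_0^T\|\dot e\cdot\nabla u\|_2\,dt\le C.\tag{21}$$

Testing (3) with $\theta(w-\Xi)$ gives $\partial_tu=\delta_t\bar\sigma+\bar b$. By the Sobolev chain rule,

$$\partial_t(u-K^n)_+=\delta_t\big[1_{u>K^n}(\sigma(u)-\sigma(K^n))\big]+1_{u>K^n}(\bar b-\kappa^n+\delta_t\mathcal C).$$

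Replace $z$ by $z+\lambda$. Test with $F^n\chi'(\lambda)$, where $\chi'\in C_c^\infty$ and $\chi(-\infty)=0$, and integrate in $\lambda$. The term containing $\mathcal C$ becomes

$$\int_s^t\mathbb E\big[\mathcal C\;\dot e\cdot\nabla(F^n\chi(\zeta))\big]dr,\qquad\zeta=\phi(-e\cdot w,u)-z.$$

We have $|\dot e\cdot\nabla\zeta|\le e^{L|B^n|}|\dot e\cdot\nabla u|+L|e\cdot\dot e|$. For $0<s<t<T$, this term therefore tends to zero, by Hölder's inequality, (21) and Lemma 1.

The other terms converge as in Step 2. So (5) holds with equality for $z+\lambda$, for a.e. $\lambda$. Let $\lambda\downarrow0$ and use continuity in $s,t$. The minus sign is symmetric. Theorem A is proved. ∎

## 6. Proof of Theorem B

### Backward characteristics

**Lemma 4.** *Let $t_0\in[0,T)$, $\alpha=\min(2H,1)$ and $c\in C_b^1$. Let $\mathsf k(s,r)$ be continuous on $t_0\le r<s\le T$, with $|\mathsf k(s,r)|\le C(s-r)^{\alpha-1}$. For $a\in C[t_0,T]$, the equation*

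$$y_r=a_r+\int_r^t\mathsf k(s,r)\,c(y_s)\,ds,\qquad t_0\le r\le t,\tag{22}$$

*has a unique continuous solution. The functional $\Psi_t(a)=y_{t_0}$ is jointly continuous and is $C^1$ in $a$, with*

$$D\Psi_t(a)[f]=f(t_0)+\int_{t_0}^t\pi(r)f(r)\,dr,\qquad|\pi(r)|\le C(r-t_0)^{\alpha-1}.\tag{23}$$

*For $t>t_0$, using (23) also for unbounded $f$,*

$$\partial_t\Psi_t(a)=c(a_t)\,D\Psi_t(a)[\mathsf k(t,\cdot)],\qquad|D\Psi_t(a)[\mathsf k(t,\cdot)]|\le C(t-t_0)^{\alpha-1}.\tag{24}$$

*Proof.* The $i$-th iterate of the kernel $\|c'\|_\infty|\mathsf k|$ is at most $C^i(s-r)^{i\alpha-1}/\Gamma(i\alpha)$. Picard iteration gives existence, uniqueness and continuity. The implicit function theorem gives differentiability in $a$. The Neumann series of the linearized equation gives (23), with $\pi(r)$ continuous in $(t,a)$.

For $t'<t$, the restriction of $y$ to $[t_0,t']$ solves (22) with horizon $t'$ and forcing $a+\tilde a$, where $\tilde a=\int_{t'}^t\mathsf k(s,\cdot)c(y_s)\,ds$. Therefore

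$$\Psi_t(a)-\Psi_{t'}(a)=\int_{t'}^tc(y_s)\int_0^1D\Psi_{t'}(a+\lambda\tilde a)[\mathsf k(s,\cdot)]\,d\lambda\,ds.$$

Divide by $t-t'$ and let this difference tend to zero. The functions $\pi(\cdot)\mathsf k(s,\cdot)$ are uniformly integrable and $y_t=a_t$, so (24) follows. ∎

Replacing $(\sigma,B)$ by $(-\sigma,-B)$ if necessary, assume $\sigma(x_0)>0$. Then $g(y)=\phi(y,x_0)$ is an increasing bijection from $\mathbb R$ onto $I$. Put $c=\sigma'\circ g$, so that $g''=cg'$ and $c'=(\sigma\sigma'')\circ g\ge-m$.

Apply Lemma 4 with $t_0=0$ and $\mathsf k(s,r)=k(s-r)$. For $z\in\mathbb R$ and $\omega\in C_0[0,T]$ we have $|\Psi_t(z+\omega)-z|\le C$. Also $\partial_z\Psi_t(z+\omega)=J(t)$, where

$$J=1+k*(\tilde cJ),\qquad\tilde c(s)=c'(y_{t-s}),$$

and $*$ now denotes convolution on the half-line.

The function $j$ solves $j=1-m\,k*j$. Let $\ell$ solve $\ell+m\,k*\ell=k$. Then $j'=-m\ell$, and

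$$J=j+\ell*\big((\tilde c+m)J\big).\tag{25}$$

We claim that $\ell\ge0$ on $(0,T_*)$.

- If $m=0$, then $\ell=k$ and $T_*=\infty$.
- If $m>0$ and $H\le1/2$, the function $x\mapsto E_{2H}(-x)$ is completely monotone [17]. Hence $j>0$, $\ell\ge0$ and $T_*=\infty$.
- If $m>0$ and $H>1/2$, then $\ell=k'*j>0$ on $(0,T_*]$. Here $T_*<\infty$. Otherwise $0<j\le1$, whereas its Laplace transform $\lambda^{2H-1}/(\lambda^{2H}+mH\Gamma(2H))$ tends to $0$ as $\lambda\downarrow0$.

The Neumann series for (25) now gives

$$\partial_z\Psi_t(z+\omega)\ge j(t)>0\qquad(t<T_*).\tag{26}$$

### The solution follows the characteristics

**Lemma 5.** *Let $X$ be the entropy solution. Suppose that $t<T_*$, or that (5) always holds with equality. Then almost surely, for all $z\in\mathbb R$,*

$$\begin{aligned}\Psi_t(z+B)>0&\implies X_t\le g(B_t+z),\\ \Psi_t(z+B)<0&\implies X_t\ge g(B_t+z).\end{aligned}\tag{27}$$

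*Proof.* Finite endpoints of $I$ are zeros of $\sigma$. Using them as constants in (5), with $F=1$, shows that $X\in\bar I$.

Use (5) with $K=g(B+z)=\phi(B,g(z))$, for which $\kappa=k\,g''(B+z)$. With $f_s(z)=1\{X_s>g(B_s+z)\}$, we have

$$(X-K)_+=\int_z^\infty fg',\qquad1_{X>K}(\sigma(X)-\sigma(K))=\int_z^\infty fg''.$$

Here and below, $g'$, $g''$ and $c$ are evaluated at $B_s$ plus the integration variable, unless another argument is shown.

Let $\chi$ be smooth and nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to $1$ on $[1,\infty)$. Set
$$\psi(s,w,z)=\chi\big(\Psi_s(z+e(\cdot)\cdot w)\big).$$
Its derivatives are supported in $|z|\le C$.

Take $F=\theta(w-\Xi)$, multiply the differential form of (5) by $\partial_z\psi$, and integrate over $s,w,z$. This is allowed because either $\partial_z\psi\ge0$ by (26), or (5) is an equality. To avoid second derivatives, first mollify $\psi$ in $z$, and remove the mollification after integrating by parts. The initial term vanishes, since $f_0(z)\chi(z)=0$. By (9),

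$$\mathbb E\int f_t\psi\,g'\,dz\le\int_0^t\mathbb E\int f_s\,g'\,\big[\partial_s\psi+c\,(\dot e\cdot\nabla\psi-k\,\partial_z\psi)\big]dz\,ds.$$

By (24) and $h_s=k(s)-k(s-\cdot)$, the bracket equals

$$\chi'(\Psi_s)\Big\{\big(c(B_s^n+z)-c(B_s+z)\big)D\Psi_s[k(s-\cdot)]+c(B_s+z)\,D\Psi_s[h_s^n-h_s]\Big\}.$$

The right side of the inequality thus tends to zero, by (23), (24) and Lemma 1(i). Also $\Psi_t(z+B^n)\to\Psi_t(z+B)$ in probability, by (23). Fatou's lemma gives
$$\mathbb E\int f_t(z)\,\chi(\Psi_t(z+B))\,g'(B_t+z)\,dz=0.$$
The set of $z$ violating the first implication is open and almost surely null, so it is almost surely empty. The second implication follows in the same way from the minus sign in (5), using $\chi(-\Psi)$. ∎

**Part 1.** By (26), the equation $\Psi_t(z+\omega)=0$ has a unique root $Z_t(\omega)$. It is bounded and $C^1$, with $\|DZ_t\|\le C/j(t)$. By (27), $X_t=g(B_t+Z_t(B))$.

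**Part 2.** If $T<T_*$, Part 1 and the boundedness of $\sigma$ give $X_t\in\mathbb D^{1,2}$ and $|D_sX_t|\le C$. So $X$ is regular.

Let $T>T_*$. Then $m>0$ and $j'(T_*)<0$, so there is $t\le T$ with $j(t)<0$. Since $\inf c'=-m$, we can choose a continuous path $y$ with $y_0=0$ and $\int_0^t|c'(y_s)+m|\,ds$ as small as we like. The functions $\ell$ and $J$ are bounded independently of $y$. By (25), we can therefore arrange $J(t)<0$.

Define $a$ from $y$ by (22), and write $a=z+\omega$ with $\omega_0=0$. Then $\Psi_t(z+\omega)=0$ and $\partial_z\Psi_t(z+\omega)<0$. So there are $z_1<z_2$ with
$$\Psi_t(z_1+\omega)>0>\Psi_t(z_2+\omega).$$
These inequalities persist near $\omega$. They hold for $B$ with positive probability, because its law has full support in $C_0[0,t]$.

A regular solution would satisfy (27), by Theorem A. On this event it would satisfy $g(B_t+z_2)\le X_t\le g(B_t+z_1)$, which is impossible.

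Finally, $T_*=\infty$ forces $m=0$, so that $\sigma$ is convex on $I$. It is also positive and bounded there, and vanishes at each finite endpoint. This forces $I=\mathbb R$ and $\sigma$ constant. ∎

## 7. Proof of Theorem C

Fix $t_0\in(0,T)$. Put $a_t=B_t-\frac12t^{2H}$ and $\mathcal E_t=\exp(a_t)$. By the Cameron–Martin formula, $d\mathcal E=\mathcal E\,\delta B$ in the sense of (3). Consider the two pairs

$$U^1=1+\mathcal E,\quad c_1(y)=\frac{e^y}{1+e^y};\qquad\qquad U^2=\mathcal E,\quad c_2\equiv1.$$

In both cases $dU^i=\mathcal E\,\delta B$ and $\mathcal E=c_i(a)U^i$. Apply Lemma 4 with $c=c_i$ and $\mathsf k(s,r)=-h_s(r)$, and set

$$\Theta_t^i=\Psi^i_t(a)+\tfrac12t_0^{2H}=B_{t_0}-\int_{t_0}^th_s(t_0)\,c_i(y_s)\,ds.$$

We claim that on $[t_0,T]$, for $\chi\in C_b^1$,

$$d\big(U^i\chi(\Theta^i)\big)=\mathcal E\,\chi(\Theta^i)\,\delta B.\tag{28}$$

Let $a^n$ and $\Theta^{i,n}$ be obtained by replacing $B$ with $e\cdot w$, and put $\psi=\chi(\Theta^{i,n})$. Test the equation for $U^i$ with $F\theta(w-\Xi)$, multiply by $\psi$, and integrate. This gives

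$$\mathbb E[FU^i\psi]\Big|_{t_0}^t=\int_{t_0}^t\mathbb E\Big[\mathcal E\psi\,\mathcal D_sF+FU^i\big(\partial_s\psi+c_i(a_s)\,\dot e\cdot\nabla\psi\big)\Big]ds.$$

By (24), the last parenthesis equals
$$\chi'(\Theta^{i,n}_s)\big\{c_i(a_s)D\Psi^i_s[h_s^n]-c_i(a_s^n)D\Psi^i_s[h_s]\big\}.$$
Its contribution tends to zero, as in Lemma 5. This proves (28). By bounded convergence, (28) also holds for indicators of open half-lines.

For $s>t_0$, the number $h_s(t_0)=k(s)-k(s-t_0)$ is nonzero and has sign $\varsigma=\operatorname{sgn}(H-\frac12)$. Since $0<c_1<1$, the events
$$A^0=\{\varsigma B_{t_0}>0\},\qquad A^i_t=\{\varsigma\Theta_t^i>0\}$$
satisfy $A^0\supset A_t^1\supset A_t^2$, with equality at $t=t_0$. Define $X_t=0$ for $t\le t_0$, and afterwards

$$X_t=-1_{A^0}+(1+\mathcal E_t)1_{A^1_t}-\mathcal E_t1_{A^2_t}.$$

Thus $X_t=-1$ on $A^0\setminus A^1_t$, $X_t=\mathcal E_t$ on $A_t^1\setminus A_t^2$, and $X_t=0$ elsewhere. It follows that $\sigma(X_t)=\mathcal E_t(1_{A_t^1}-1_{A_t^2})$, and (28) gives (3).

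The process is adapted and bounded in every $L^p$. By (28) and the positivity and continuity of $U^i$, the indicators $1_{A^i_t}$ are weakly continuous in $L^2$. Being indicators, they are then strongly continuous, so $X\in C([0,T];L^1)$.

For $t>t_0$ we have $\mathbb P(X_t\ne0)=\mathbb P(A^0\setminus A_t^2)>0$. Different choices of $t_0$ therefore give different solutions. ∎

## 8. Proof of Theorem D

Replace $\Omega$ by $\Omega\times\mathbb T^d$, let $\mathbb E$ include integration in $x\in\mathbb T^d$, and let $\Delta$ act in $x$. Test functions are now $F\chi(x)$ with $\chi$ smooth. The definitions change as follows.

- In (3), add $XF\Delta\chi$ to the integrand.
- In (5), take $\chi\ge0$, and allow every $z\in H^1((0,T)\times\mathbb T^d)$ with $\Delta z\in L^1$. Replace $\kappa$ by $\kappa-\Delta K$, and add $(X-K)_\pm F\Delta\chi$ to the integrand.

Start with a smooth initial datum and add $\Delta u$ to (11). The construction of $u$ is unchanged, with generator $\Delta+\nu\mathcal L$. We list all the additional terms in Sections 3 and 4.

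**The key estimate.** Include $-\Delta$ in $\mathcal M$. Identities (14) and (15) hold with $\nu|\nabla u|^2$ replaced by $\nu|\nabla u|^2+|\nabla_xu|^2$, both in $\mathsf d$ and in $Q$. Hence Proposition 2 holds and also gives

$$\int_0^T\mathbb E\big[\langle u\rangle^{-q}|\nabla_xu|^2\big]dt\le C.\tag{29}$$

Moreover $\mathcal M\partial_{x_i}u=b'\partial_{x_i}u$, so the argument for (17) gives $\sup_t\mathbb E|\nabla_xu_t|\le C$.

**Uniqueness.** In Proposition 3 take $\chi=1$. For a.e. $w$, the function $u(\cdot,\cdot,w)$ lies in $H^1$ and has $\Delta u\in L^2$. So $z=\phi(-e\cdot w,u)$ is admissible. The only new term in $R$ is
$$\Delta K-\rho\,\Delta u=\phi''(\beta,u)|\nabla_xu|^2.$$
It contributes $o(1)$, by (8), (29) and independence. This proves (7).

**Existence.** The bound on $\nabla_xu$ makes the conditional expectations in Step 1 bounded in $W^{1,1}$ in $x$ as well. Compactness and adaptedness follow as before, with the extra term $uF^n\Delta\chi$ in (19).

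Kato's inequality in $x$ adds $1_{u>K^n}\Delta K^n+\Delta(u-K^n)_+$ to the right side of (20). We have
$$\Delta K^n=\phi'(B^n,z)\Delta z+\phi''(B^n,z)|\nabla_xz|^2\longrightarrow\Delta K\quad\text{in }L^1,$$
and $\Delta K$ is $L^1$-continuous under $z\mapsto z+\lambda$. Step 2 therefore gives the entropy inequalities. Step 3 extends the result to initial data in $L^1(\mathbb T^d)$. ∎
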